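\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}

\title[Simplex--center configurations: a short proof]{A short proof of the
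density theorems for simplex--center configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magyar has shown that dense subsets of $\R^n$ and $\Z^n$ contain a prescribed
simplex along with its barycenter at every large admissible scale, when lengths
are measured by a non-singular form of even degree at least four. We derive
both theorems, and their finitary variant, from a single estimate on the
lattice. It rests on Roth's theorem, Weyl differencing, and the pigeonhole
principle applied to a count of parallelograms. Time-frequency analysis,
transference and the multidimensional Szemer\'edi theorem are not used. In the
lattice we also obtain an explicit modulus, a smaller dimension and a better
finitary bound.
\end{abstract}

\maketitle

\section{Introduction.}

By a theorem of Bourgain \cite{Bourgain}, a set of positive upper density in
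$\R^n$ contains congruent copies of all large dilates of any non-degenerate
simplex with at most $n$ vertices. Adding the barycenter destroys this
property, since the configuration no longer lies on a sphere \cite{Graham}.
Cook, Magyar and Pramanik \cite{CMP} recovered it for three-term progressions
by changing the metric. Magyar \cite{Magyar} then treated an arbitrary regular
simplex with its barycenter, in $\R^n$ and in $\Z^n$. The purpose of this note
is to prove the three main theorems of \cite{Magyar} by one elementary
argument.

Fix $m\geq2$ and a form $Q\in\Z[x_1,\ldots,x_n]$ of even degree $r\geq4$ which
is non-singular, that is, $\nabla Q$ has no zero in $\C^n\setminus\{0\}$. In the
notation of \cite{Magyar}, let
\[
H_m^n:=\{v\in(\R^n)^m:\ v_1+\cdots+v_m=0\},\qquad
\Phi(v):=\bigl(Q(v_i-v_j)\bigr)_{i<j},
\]
and let $D:=(m-1)n$ and $E:=\binom m2$. Fix a simplex $\De_o\in H_m^n$ which is
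\emph{$Q$-regular}, meaning that the Jacobian of $\Phi$ has rank $E$ at
$\De_o$, and put $\ell:=\Phi(\De_o)$. A \emph{copy} at scale $\la$, or at level
$\la^r$, is a configuration
\begin{equation}\label{eq:copy}
z,\ z+v_1,\ \ldots,\ z+v_m\qquad\text{with}\qquad
v\in H_m^n,\quad \Phi(v)=\la^r\ell.
\end{equation}
If $Q$ is positive-definite and convex, as in \cite{Magyar}, then
\eqref{eq:copy} is a simplex isometric to $\la\De_o$ in the norm $Q^{1/r}$,
together with its barycenter. Neither assumption enters the proofs.

\subsection{The Euclidean setting.}
The first statement is \cite[Theorem~1.2]{Magyar}.

\begin{thm}\label{thm:euclidean}
Let $n>E(r-1)2^{r-1}$. A measurable set $A\subseteq\R^n$ of positive upper
Banach density contains a copy at every sufficiently large scale $\la$.
\end{thm}

In \cite{Magyar}, as in \cite{CMP}, the counting function is split into three
parts, and the middle part is bounded by the multiplier theorem of Muscalu, Tao
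and Thiele. Here the theorem will follow from an estimate on $\Z^n$, by
sampling $A$ on a fine grid.

\subsection{The discrete setting.}
Now let $\De_o$ have integer vertices. We keep the local condition of
\cite{Magyar}:
\begin{equation}\label{eq:local}
\text{for each prime $p$, $\Phi$ has a zero in $(\Q_p^n)^m$ at which its
Jacobian has rank $E$.}
\end{equation}
Throughout, constants $c,C>0$ and all implied constants depend only on
$m$, $Q$ and $\De_o$. We write $[N]=\{1,\ldots,N\}$.

\begin{thm}\label{thm:lattice}
Let $n>2E(r-1)2^{r-1}$ and assume \eqref{eq:local}. For every $0<\de\leq1$
there is a positive integer $q_*\leq\exp\exp\bigl(C\log^{12}(2/\de)\bigr)$ such
that each $A\subseteq\Z^n$ of upper Banach density $\de$ contains a copy at
every sufficiently large level divisible by $q_*$.
\end{thm}

\begin{thm}\label{thm:finite}
Under the same hypotheses, if $N\geq\exp\exp\bigl(C\log^{12}(2/\de)\bigr)$,
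then each $A\subseteq[N]^n$ with $|A|\geq\de N^n$ contains a copy at some
positive integer level.
\end{thm}

These contain \cite[Theorems~1.6 and~1.7]{Magyar}. There the dimension
satisfies $n\geq E+E(E+1)(r-1)2^{r-1}$, the modulus is not estimated, and the
threshold for $N$ is $\exp\exp(C\de^{-C})$. The proofs there use, besides the
multiplier theorem, Villarroya's transference theorem, the multidimensional
Szemer\'edi theorem, a bound for the Birch rank of $\Phi$, and a density
increment run along a tree of scales.

We avoid all of this by varying the modulus together with the scale. At the
$j$-th scale we only look for $v$ in a sublattice $s_j\Z^D$, where $s_j$ grows
as the scale shrinks. For some $j$, the number of translates of
$\{0,v_1,\ldots,v_m\}$ in $A$, as a function of $v$, is almost uncorrelated
with every major arc phase (Lemma~\ref{lem:scale}). This removes the middle
part. It also removes the congruence condition from the main term, which
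becomes an ordinary Roth count.

Several ideas are borrowed. The isolation of a pair of vertices in
Lemma~\ref{lem:weyl}, and the matrix that goes with it, are Magyar's
\cite{Magyar}; the rest of that lemma is Birch's argument \cite{Birch}. That a
little cancellation between scales can replace a singular integral bound in
such problems was shown by Durcik and Kova\v{c} \cite{DK}, building on
\cite{Tao,ZK,DKT}. Lemma~\ref{lem:scale} is a discrete relative of the
telescoping arguments for box forms in \cite{Kovac,DKT,DK}. Energy increments
over scales and moduli at once appear in Lyall and Magyar \cite{LM}, and a
Euclidean result is deduced from a lattice one by sampling in \cite{LMP}. Apart
from textbook facts we quote two results, Roth's theorem in counting form and
Davenport's shrinking lemma. Each is stated where it is used.

\section{The counting function and the basic decomposition}
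\label{sec:decomposition}

We write $e(x)=e^{2\pi ix}$, $|x|$ for the maximum norm of a vector, $\|x\|$ for
its distance to the nearest integer vector, $\EE$ for an average, and
\[
I_R:=[-R,R]^n\cap\Z^n,\qquad \kappa:=\frac{n}{(r-1)2^{r-1}}.
\]
The coordinates $v_1,\ldots,v_{m-1}$ identify $H_m^n$ with $\R^D$, and $v_m$
always denotes $-(v_1+\cdots+v_{m-1})$. Fix $b\geq1$ and a smooth function
$W:\R^D\to[0,1]$, supported in $[-b,b]^D$, with $W(\De_o)>0$.

For $A\subseteq[N]^n$ put $f=\1_A$ and
\[
F(v):=N^{-n}\sum_{x\in\Z^n}f(x)f(x+v_1)\cdots f(x+v_m)\in[0,1]
\qquad(v\in\Z^D).
\]
Given an integer $s\geq1$ and a real $P\geq1$, set $L:=P^r$ and, for
$\al\in\T^E$,
\begin{gather*}
T(\al):=P^{-D}\sum_{u\in\Z^D}W(u/P)F(su)\,e(\al\cdot\Phi(u)),\qquad
S(\al):=P^{-D}\sum_{u\in\Z^D}W(u/P)\,e(\al\cdot\Phi(u)),\\
\cM:=\EE_{u\in I_{bP}^{m-1}}F(su).
\end{gather*}

Let $B$ be the $E\times E$ integer matrix, indexed by the two-element subsets
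of $[m]$, with entries
\[
B_{\sigma\sigma'}:=(2^r-2)\1_{\sigma=\sigma'}+|\sigma\cap\sigma'|.
\]
It is a positive multiple of the identity plus a Gram matrix, so $\det B>0$.
Define the \emph{height} of $\theta\in\T$ and of $\al\in\T^E$ by
\[
\hgt(\theta):=\min_{d\geq1}\ \max\bigl(d,\,L\|d\theta\|\bigr),\qquad
\hgt(\al):=\max_\sigma\ \hgt\bigl((B\al)_\sigma\bigr),
\]
where $d$ runs over the integers. (For $E=1$ it will be clear which is meant.)
Let $M\geq1$ be an integer. If $\hgt(\al)\leq M$, then each coordinate of
$B\al$ is within $M/L$ of a fraction with denominator at most $M$. Hence
\begin{equation}\label{eq:major}
\hgt(\al)\leq M\quad\Longrightarrow\quad
\al=a/q+O(M/L),\quad\text{where }a\in\Z^E,\ \ q:=M!\,\det B.
\end{equation}
Since $B$ and multiplication by $d$ preserve Haar measure, the set of these
$\al$ has measure at most $(2M^2/L)^E$. Summing dyadically, we get
\begin{equation}\label{eq:integral}
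L^E\int_{\T^E}\bigl(M+\hgt(\al)\bigr)^{-\kappa}\,d\al\ll M^{2E-\kappa}
\qquad\text{if }\kappa>2E.
\end{equation}

All three theorems come from the next proposition, which holds in every
dimension.

\begin{prop}\label{prop:main}
For $0<\de\leq1$ there is $c(\de)\geq\exp\bigl(-C\log^{12}(2/\de)\bigr)$ with
the following property. Let $M\geq2$ be an integer, and put
\begin{equation}\label{eq:parameters}
q:=M!\,\det B,\qquad J:=\lceil M^{2\kappa+1}\rceil,\qquad s_j:=(2q)^j.
\end{equation}
Suppose that $\la_1,\ldots,\la_J$ and $N$ satisfy $\la_j\geq J\la_{j+1}$,
$\la_J\geq s_J$ and $N\geq b\la_1$, and let $A\subseteq[N]^n$ have
$|A|\geq\de N^n$. Then there is $j\in[J]$ such that, for $s=s_j$ and
$P=\la_j/s_j$,
\begin{equation}\label{eq:decomposition}
T=\cM S+\cE,\qquad \cM\geq c(\de),\qquad
|\cE(\al)|\ll\bigl(M+\hgt(\al)\bigr)^{-\kappa}\quad(\al\in\T^E).
\end{equation}
\end{prop}

\section{Proof of Proposition \ref{prop:main}}

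\subsection{The main term.}
Let $\fr(\de)$ be the largest number such that, for every $K$, every subset of
$[K]$ with at least $\de K$ elements contains at least $\fr(\de)K^m$ solutions
of $x_1+\cdots+x_m=mx_0$. The counting form of Roth's theorem says that
$\fr(\de)>0$. Bloom \cite{Bloom} (see \cite[Theorem~2]{Kos}) proved a bound
which implies $\fr(\de)\geq\exp(-C\de^{-2})$. By \cite[Theorem~1.2]{KM} for
$m=2$, and \cite[Theorem~3]{Kos} for $m\geq3$, one even has
\begin{equation}\label{eq:roth}
\fr(\de)\geq\exp\bigl(-C\log^{12}(2/\de)\bigr).
\end{equation}
The strength of \eqref{eq:roth} only affects the explicit bounds; see
Remark~\ref{rem:roth}.

\begin{lem}\label{lem:roth}
If $|A|\geq\de N^n$, $R\geq1$ and $sR\leq N$, then
$\EE_{u\in I_R^{m-1}}F(su)\geq c(\de):=c\,\de\,\fr(c\de)$.
\end{lem}

\begin{proof}
Let $K=\lfloor R\rfloor$. Cover $[N]^n$ by at most $(2N/K)^n$ disjoint cells
$a+s\{0,\ldots,K-1\}^n$. The cells with fewer than $2^{-n-1}\de K^n$ points of
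$A$ hold at most half of $A$, so there are at least $\de N^n/(2K^n)$ other
cells. In such a cell, encode the point $a+sy$ by the integer
$1+\sum_ly_l(mK)^{l-1}$. The points of $A$ become a subset of $[(mK)^n]$ of
density at least $c\de$. As there are no carries, the encoding preserves the
equation $x_1+\cdots+x_m=mx_0$ in both directions. So the cell contains at
least $\fr(c\de)K^{n+D}$ solutions in $A$. Each has the form $x_i=x_0+su_i$
with $u\in I_R^{m-1}$. Sum over the cells and divide by
$N^n|I_R|^{m-1}\ll N^nK^D$.
\end{proof}

\subsection{Pair isolation and the minor arcs.}
We need Davenport's shrinking lemma \cite[Lemma~12.6]{Davenport}. If $\Gamma$
is a real symmetric $n\times n$ matrix, $Y\geq2$, $0<\gamma\leq1/Y$ and
$0<\eta\leq1$, then
\begin{equation}\label{eq:shrink}
\#\{h\in\Z^n:|h|<Y,\ \|\Gamma h\|<\gamma\}\ll
\eta^{-n}\,\#\{h\in\Z^n:|h|<\eta Y,\ \|\Gamma h\|<\eta\gamma\}.
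\end{equation}

\begin{lem}\label{lem:weyl}
Uniformly in $A$, $N$, $s$ and $P$, we have
$|T(\al)|+|S(\al)|\ll\hgt(\al)^{-\kappa}$.
\end{lem}

\begin{proof}
Choose $\sigma=\{i,i'\}$ such that $\theta:=(B\al)_\sigma$ has height
$\hgt(\al)$. Fix the vertices $u_l$ with $l\notin\sigma$, in one of
$O(P^{D-n})$ ways. Then $u_i=y$ is free and $u_{i'}+y$ is constant. Since $r$
is even, $\al\cdot\Phi(u)$ equals $\theta Q(y)$ plus terms of lower degree in
$y$. It therefore suffices, for $T$, to bound
\[
\Sigma:=P^{-n}\sum_yg(y)\,N^{-n}\sum_xf_0(x)f_1(x+sy)f_2(x-sy).
\]
Here $0\leq f_l\leq1$, $\sum f_l\leq N^n$, and
$g(y)=V(y/P)\,e(\theta Q(y)+\text{lower terms})$, where the support and the
derivatives of $V$ are uniformly bounded. For $S$ the inner average is replaced
by $1$.

Put $g_h(y)=g(y+h)\overline{g(y)}$. Cauchy--Schwarz in $x$ removes $f_0$, and
after a shift of $x$ it gives
\[
|\Sigma|^2\leq P^{-n}\sum_h\Bigl|P^{-n}\sum_yg_h(y)\,
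N^{-n}\sum_xf_{1,h}(x)f_{2,h}(x-2sy)\Bigr|,
\]
where $f_{1,h}=f_1f_1(\cdot+sh)$ and $f_{2,h}=f_2f_2(\cdot-sh)$. A second
application removes $f_{1,h}$. The $x$-average which then remains lies in
$[0,1]$ and does not depend on $y$. Thus two steps of Weyl differencing have
eliminated $A$. After $r-3$ further steps we have, for $T$ and for $S$ alike,
\[
|\Sigma|^{2^{r-1}}\ll P^{-(r-1)n}\sum_{|\bh|<Y/2}
\Bigl|P^{-n}\sum_yg_{\bh}(y)\Bigr|,
\]
where $\bh=(h_1,\ldots,h_{r-1})$, $g_{\bh}$ is the iterated difference, and $Y$
is an integer with $2P\leq Y\ll P$.

The phase of $g_{\bh}$ is $\theta\Psi(\bh)\cdot y$ plus a constant, where
\[
\Psi(\bh):=\nabla(h_1\cdot\nabla)\cdots(h_{r-1}\cdot\nabla)Q\in\Z^n.
\]
This is linear in each $h_l$, with a symmetric matrix. By Poisson summation the
inner average is $O\bigl((1+P\|\theta\Psi(\bh)\|)^{-n-1}\bigr)$. Divide $\T^n$
into half-open cubes of side $1/Y$. By taking differences in $h_{r-1}$, the
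number of $\bh$ for which $\theta\Psi(\bh)$ lies in any one cube is at most
$\#\{|\bh|<Y:\|\theta\Psi(\bh)\|<1/Y\}$. Sum over the cubes, and then apply
\eqref{eq:shrink} with $\eta=X/Y$ to each $h_l$ in turn. For $1\leq X\leq Y$
this gives
\begin{equation}\label{eq:count}
|\Sigma|^{2^{r-1}}\ll X^{-(r-1)n}\,
\#\bigl\{|\bh|<X:\ \|\theta\Psi(\bh)\|<X^{r-1}Y^{-r}\bigr\}.
\end{equation}

Take $X^{r-1}=c\hgt(\theta)$, with $c\leq1$ so small that $|\bh|<X$ implies
$|\Psi(\bh)|<\hgt(\theta)$. We may assume $X\geq1$, the lemma being trivial
otherwise. Also $X\leq Y$, because $\hgt(\theta)\leq P^{r/2}$ by Dirichlet's
theorem. Suppose that some $\bh$ counted in \eqref{eq:count} had a coordinate
of $\Psi(\bh)$ equal to $\pm d\neq0$. Then $d<\hgt(\theta)$ and
$L\|d\theta\|<\hgt(\theta)$, contrary to the definition of the height. So all
these $\bh$ lie on the cone $\{\Psi=0\}\subseteq\C^{(r-1)n}$. Since
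$\Psi(x,\ldots,x)=(r-1)!\,\nabla Q(x)$, this cone meets the $n$-dimensional
diagonal only at the origin. Its dimension is thus at most $(r-2)n$, and it has
$O(X^{(r-2)n})$ integer points with $|\bh|<X$. We conclude that
$|\Sigma|^{2^{r-1}}\ll X^{-n}$, which is the claim.
\end{proof}

\subsection{The choice of a scale.}
The following lemma is the heart of the argument.

\begin{lem}\label{lem:scale}
Let $q\geq1$ and $J\geq2$ be integers, let $s_j=(2q)^j$, and let
$R_1,\ldots,R_J\geq1$ satisfy $R_j\geq2qJR_{j+1}$. For every
$A\subseteq[N]^n$ there is $j\in[J]$ such that the following holds with $s=s_j$
and $R=R_j$. If $\Lambda\geq1$ and $w:I_R^{m-1}\to\C$ satisfies
\begin{equation}\label{eq:lipschitz}
|w|\leq1,\qquad |w(u)-w(u')|\leq\Lambda|u-u'|/R\quad
\text{whenever }u\equiv u'\!\!\pmod q,
\end{equation}
then, averaging over $u\in I_R^{m-1}$,
\[
\bigl|\EE\,w(u)F(su)-\EE\,w(u)\cdot\EE\,F(su)\bigr|\ll(\Lambda/J)^{1/2}.
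\]
\end{lem}

\begin{proof}
\emph{Step 1: parallelograms.} Consider the symmetric function
\[
G(h,h'):=N^{-n}\sum_xf(x)f(x+h)f(x+h')f(x+h+h')\in[0,1].
\]
Let $X_i$ be independent and uniformly distributed in $I_{mR_i}$. For
$0\leq j\leq J$ let $\xi_j=\sum_{j<i\leq J}s_iX_i$, let $\mu_j$ be the law of
the difference of two independent copies of $\xi_j$, and put
\[
G_j(h,h'):=\EE_{a,a'\sim\mu_j}\,G(h+a,h'+a').
\]
With $g(x)=\EE f(x+\xi_j)f(x+\xi_j+h)$ we have
\[
\EE_{a'\sim\mu_j}G(h,h'+a')=N^{-n}\sum_xg(x)g(x+h'),
\]
which is largest at $h'=0$ by Cauchy--Schwarz. Averaging in $h$ gives
$G_j(h,h')\leq G_j(h,0)$, and then symmetry gives
\begin{equation}\label{eq:max}
G_j(h,h')\leq G_j(0,0)\qquad\text{for all }h,h'.
\end{equation}
Let $\pi_j$ be the law of the difference of two independent copies of $X_j$.
By construction,
\[
G_j(0,0)-G_{j-1}(0,0)=\sum_{h,h'}\pi_j(h)\pi_j(h')
\bigl(G_j(0,0)-G_j(s_jh,s_jh')\bigr).
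\]
The left sides, for $j\in[J]$, add up to at most $1$. Fix $j$ for which the
left side is at most $1/J$. The terms on the right are non-negative by
\eqref{eq:max}, and $\pi_j\gg R^{-n}$ on $I_{mR}$. Therefore
\begin{equation}\label{eq:flat}
\sum_{h,h'\in I_{mR}}\bigl|G_j(sh,sh')-G_j(0,0)\bigr|\ll R^{2n}/J.
\end{equation}

\emph{Step 2: reduction to one vertex.} Let $w_i$ be the average of $w$ over
the variables $u_1,\ldots,u_i$, so that $w_0=w$ and $w_{m-1}=\EE w$. We must
bound $\sum_{i=1}^{m-1}\EE(w_{i-1}-w_i)(u)F(su)$. Fix $i$, and fix the $u_l$
with $l<m$, $l\neq i$. Write $u_i=y$, so that $u_m=-y-z$ for some fixed
$z\in I_{(m-2)R}$. Let $k(y)$ denote $w_{i-1}-w_i$ as a function of
$y\in I_R$, extended by zero to $\Z^n$. Then
\begin{equation}\label{eq:kernel}
|k|\leq2,\qquad\sum_yk(y)=0,\qquad
\sum_y|k(y+t)-k(y)|\ll\Lambda|t|R^{n-1}\quad(t\in q\Z^n).
\end{equation}
The last bound follows from \eqref{eq:lipschitz}, as only $O(|t|R^{n-1})$
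points $y$ have exactly one of $y$, $y+t$ in $I_R$. It is enough to show that
$|\sum_yk(y)F(su)|^2\ll R^{2n}\Lambda/J$.

\emph{Step 3: Cauchy--Schwarz.} Only the factors $f(x+sy)$ and $f(x-sy-sz)$ in
$F(su)$ depend on $y$. Removing the others by Cauchy--Schwarz in $x$, we get
\begin{align}
\Bigl|\sum_yk(y)F(su)\Bigr|^2
&\leq N^{-n}\sum_x\Bigl|\sum_yk(y)f(x+sy)f(x-sy-sz)\Bigr|^2\notag\\
&=\sum_{y,y'}k(y)\overline{k(y')}\,G\bigl(s(y-y'),\,s(y+y'+z)\bigr).
\label{eq:square}
\end{align}
Points $a,a'$ in the support of $\mu_j$ lie in $2qs\Z^n$ and have size at most
$2m\sum_{i>j}s_iR_i\leq4msR/J$. Hence $a=2st$ and $a'=2st'$ with
$t,t'\in q\Z^n$ of size $O(R/J)$. The substitution
\[
(y,y')\mapsto(y+t+t',\ y'-t+t')
\]
adds $(a,a')$ to the argument of $G$ in \eqref{eq:square}. By
\eqref{eq:kernel}, it changes the weight $k(y)\overline{k(y')}$ by
$O(R^{2n}\Lambda/J)$ in $\ell^1$. Averaging over $a$ and $a'$, we may therefore
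replace $G$ by $G_j$ in \eqref{eq:square}, with an error $O(R^{2n}\Lambda/J)$.
Since $\sum k=0$, we may then replace $G_j$ by $G_j-G_j(0,0)$ at no cost.
Finally $(y,y')\mapsto(y-y',y+y'+z)$ maps $I_R^2$ injectively into $I_{mR}^2$,
so the resulting sum is $O(R^{2n}/J)$ by \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take the index $j$ given by Lemma~\ref{lem:scale} for $R_j=b\la_j/s_j$. Since
$sbP=b\la_j\leq N$, Lemma~\ref{lem:roth} gives $\cM\geq c(\de)$. Put
$\cE=T-\cM S$. If $\hgt(\al)>M$, the required bound is Lemma~\ref{lem:weyl}.
If $\hgt(\al)\leq M$, then \eqref{eq:major} shows that
$w(u)=W(u/P)e(\al\cdot\Phi(u))$ satisfies \eqref{eq:lipschitz} with
$\Lambda\ll M$. Indeed, $e(a\cdot\Phi(u)/q)$ is periodic modulo $q$, and
$\nabla\Phi=O(L/P)$ on $[-bP,bP]^D$. Lemma~\ref{lem:scale} now gives
$|\cE(\al)|\ll(M/J)^{1/2}\leq M^{-\kappa}$.
\end{proof}

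\section{Proof of Theorem \ref{thm:euclidean}}

Fix a smooth $\psi\geq0$ on $\R^E$, supported in $[-1,1]^E$, with $\int\psi=1$.
Put $\psi_\eps=\eps^{-E}\psi(\cdot/\eps)$ and
\[
\fJ_\eps:=\int_{\R^D}W(u)\,\psi_\eps(\Phi(u)-\ell)\,du.
\]
By $Q$-regularity, the components of $\Phi$ are part of a coordinate system
near $\De_o$, where $W$ is positive. So there is $c_1>0$ with
\begin{equation}\label{eq:real}
\fJ_\eps\geq c_1\qquad\text{for all small }\eps>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:euclidean}]
The hypothesis on $n$ says that $\kappa>E$. Let $\de$ be half the upper Banach
density of $A$. Let $M$ be large in terms of $\de$, and define $J$ and $s_j$ by
\eqref{eq:parameters}. If the theorem fails, there are scales
$\la_1,\ldots,\la_J$ with $\la_j\geq J\la_{j+1}$ at which $A$ has no copy.
After a translation, there are $N_0\geq b\la_1$ and a compact set
$A_0\subseteq A\cap[0,N_0]^n$ of measure at least $\de N_0^n$.

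For a large integer $N$ put $\tau=N_0/N$. By averaging, there is
$x_0\in(-\tau,0]^n$ for which the set $\{x\in[N]^n:x_0+\tau x\in A_0\}$ has at
least $\de N^n$ elements. Apply Proposition~\ref{prop:main} to this set, with
the scales $\la_j/\tau$. Let $N\to\infty$ along a sequence on which the index
$j$ is constant; then $P=\la_j/(\tau s_j)\to\infty$.

Fix a small $\eps>0$. By Fourier inversion,
\begin{equation}\label{eq:approximate}
P^{-D}\sum_uW(u/P)F(su)\,\psi_\eps\bigl(\Phi(u/P)-\ell\bigr)
=\int_{\R^E}\widehat\psi(\eps t)\,e(-t\cdot\ell)\,T(t/L)\,dt.
\end{equation}
Insert \eqref{eq:decomposition}. The term $\cM S$ contributes $\cM$ times a
Riemann sum for $\fJ_\eps$. For fixed $t$ and large $P$ we have
$\hgt(t/L)=\max(1,|Bt|)\gg|t|$. Since $\widehat\psi$ is integrable and bounded
by $1$, Fatou's lemma shows that the contribution of $\cE$ is, in the limit,
\[
\ll\int_{\R^E}(M+|t|)^{-\kappa}\,dt\ll M^{E-\kappa}.
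\]
The lower limit of \eqref{eq:approximate} is thus at least
$c_1c(\de)-CM^{E-\kappa}$. This is positive for a choice of $M$ which depends
on $\de$ but not on $\eps$.

A non-zero term on the left of \eqref{eq:approximate} yields, with
$v=\tau su=\la_ju/P$, points $z,z+v_1,\ldots,z+v_m\in A_0$ such that
$v\in H_m^n$ and $|\Phi(v)-\la_j^r\ell|\leq\eps\la_j^r$. Let $\eps\to0$. By
compactness, $A_0$ contains a copy at scale $\la_j$, a contradiction.
\end{proof}

\section{The discrete setting}

From now on $\ell\in\Z^E$, $\kappa>2E$, and \eqref{eq:local} holds.

\subsection{The number of solutions.}
We first check, by the usual circle method, that the system has many solutions
in the full lattice. For an integer $L=P^r$ let
\[
\cN_L:=L^EP^{-D}\sum_{\Phi(u)=L\ell}W(u/P)
=L^E\int_{\T^E}S(\al)\,e(-L\al\cdot\ell)\,d\al.
\]

\begin{lem}\label{lem:solutions}
There are $c_0>0$ and an integer $q_0\geq1$ such that $\cN_L\geq c_0$ for all
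positive multiples $L$ of $q_0$.
\end{lem}

\begin{proof}
Let $S_*(a/q)=\EE_{u\bmod q}\,e(a\cdot\Phi(u)/q)$ and
\[
\beta_q:=q^{E-D}\,\#\{u\in(\Z/q\Z)^D:\Phi(u)\equiv0\!\!\pmod q\}
=\sum_{a\bmod q}S_*(a/q).
\]
We claim that $\beta_*:=\inf_q\beta_q>0$. Fix $\al\in(\Q/\Z)^E$ and let
$P\to\infty$. Then $S(\al)\to S_*(\al)\int W$, while $\hgt(\al)$ eventually
equals the largest denominator $d(\al)$ of a coordinate of $B\al$. So
$|S_*(\al)|\ll d(\al)^{-\kappa}$ by Lemma~\ref{lem:weyl}. As $O(M^{2E})$ points
have $d(\al)\leq M$, the sum $\sum_\al|S_*(\al)|$ converges. It follows that
\[
\sum_p\ \sup_k|\beta_{p^k}-1|<\infty.
\]
For each fixed $p$, translation invariance and homogeneity allow us to center
the zero in \eqref{eq:local} and to scale it into $\Z_p^D$, keeping the rank
equal to $E$. By the $p$-adic inverse function theorem, the set
$\{u\in\Z_p^D:\Phi(u)\in p^k\Z_p^E\}$ then has measure at least $c_pp^{-kE}$,
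with $c_p>0$ independent of $k$. That is, $\inf_k\beta_{p^k}>0$. Since
$\beta_q$ is multiplicative, the claim follows.

Now fix $M$ and a small $\eps$, put $q=M!\,\det B$, and let $L\to\infty$
through multiples of $q$. Consider the function
\[
\chi(\al):=\sum_{a\in\Z^E}\widehat\psi\bigl(\eps L(\al-a/q)\bigr)
\qquad(\al\in\T^E).
\]
Fourier inversion, followed by Riemann sums in each residue class, gives
\[
L^E\int_{\T^E}\chi(\al)S(\al)e(-L\al\cdot\ell)\,d\al
=q^EP^{-D}\sum_{\Phi(u)\equiv0\ (q)}W(u/P)\,\psi_\eps\bigl(\Phi(u/P)-\ell\bigr)
\longrightarrow\beta_q\fJ_\eps.
\]
For large $L$ we have $|\chi|\leq2$ everywhere, and $\chi=1+O(\eps M)$ where
$\hgt(\al)\leq M$, by \eqref{eq:major} and the rapid decay of $\widehat\psi$.
By Lemma~\ref{lem:weyl} and \eqref{eq:integral}, the left side differs from
$\cN_L$ by $O(\eps M^{2E+1}+M^{2E-\kappa})$. Choose $M$ large and then $\eps$
small. By \eqref{eq:real}, $\cN_L\geq\beta_*c_1/2$ for all large multiples $L$
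of $q$. Take for $q_0$ a sufficiently large multiple of $q$.
\end{proof}

\subsection{Finitely many levels.}

\begin{prop}\label{prop:levels}
For $0<\de\leq1$ there are integers $J\geq2$ and $q_*\geq1$, with
\begin{equation}\label{eq:sizes}
J+\log q_*\ll c(\de)^{-C},
\end{equation}
for which the following holds. Let $L_1,\ldots,L_J$ be positive multiples of
$q_*$ with $L_j\geq J^rL_{j+1}$, and let $N\geq bL_1^{1/r}$. Then every
$A\subseteq[N]^n$ with $|A|\geq\de N^n$ contains a copy at one of the levels
$L_j$.
\end{prop}

\begin{proof}
Let $M\geq2$, define $q$, $J$, $s_j$ by \eqref{eq:parameters}, and put
$q_*=q_0s_J^r$. Apply Proposition~\ref{prop:main} with $\la_j=L_j^{1/r}$. For
the index $j$ that it provides, $L=P^r=L_j/s_j^r$ is a multiple of $q_0$. By
\eqref{eq:decomposition}, \eqref{eq:integral} and Lemma~\ref{lem:solutions},
\begin{align*}
L^EP^{-D}\sum_{\Phi(u)=L\ell}W(u/P)F(su)
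&=L^E\int_{\T^E}T(\al)e(-L\al\cdot\ell)\,d\al\\
&=\cM\cN_L+O(M^{2E-\kappa})\ \geq\ c_0c(\de)-CM^{2E-\kappa}.
\end{align*}
This is positive for some $M\ll c(\de)^{-1/(\kappa-2E)}$. A non-zero term on
the left gives $v=su$ with $F(v)>0$ and $\Phi(v)=L_j\ell$, which is the desired
copy. Finally $J\leq M^C$ and $\log q_*\ll JM\log M$, whence \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Take $J$ and $q_*$ from Proposition~\ref{prop:levels} for the density $\de/2$.
The bound for $q_*$ follows from \eqref{eq:sizes} and \eqref{eq:roth}. Suppose
that $A$ has no copy at infinitely many levels divisible by $q_*$, and select
$J$ of them with $L_j\geq J^rL_{j+1}$. Some cube of side $N\geq bL_1^{1/r}$
meets $A$ in at least $\de N^n/2$ points. This contradicts the proposition.
\end{proof}

\section{The finitary variant}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
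Let $R_0\geq1$, and use Proposition~\ref{prop:levels} with
\[
L_j=q_*\lceil R_0\rceil^rJ^{r(J-j)}\qquad(1\leq j\leq J).
\]
By \eqref{eq:sizes} and \eqref{eq:roth}, the scales $L_j^{1/r}$ and the
threshold $bL_1^{1/r}$ all lie between $R_0$ and
$R_0\exp\exp\bigl(C\log^{12}(2/\de)\bigr)$. The theorem is the case $R_0=1$.
\end{proof}

The levels just used do not depend on $A$, so the case of general $R_0$ also
gives the refinement \cite[Theorem~7.2]{Magyar}.

\begin{rem}\label{rem:roth}
Theorem~\ref{thm:euclidean} and the existence of $q_*$ use only
$\fr(\de)>0$. With Bloom's bound in place of \eqref{eq:roth}, the estimate
\eqref{eq:sizes} gives the threshold $\exp\exp(C\de^{-2})$ in
Theorem~\ref{thm:finite}. This already recovers all the statements of
\cite{Magyar} mentioned above.
\end{rem}

\begin{rem}
Every copy that we have found satisfies $v/\la\in\operatorname{supp}W$, and
$W$ can be supported in any given neighborhood of $\De_o$. In particular, if
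$\De_o$ is affinely independent, then the copies can be taken to be affinely
independent as well.
\end{rem}

\end{document}
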